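\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Infinitely many obstructions to toric degenerations]{Infinitely many obstructions to toric degenerations of Grassmannians from matching fields}
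\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $r\ge 6$, the coherent matching fields which give toric degenerations of $\Gr(r,n)$ are not characterized by finitely many forbidden submatching fields, and that the SAGBI property of the maximal minors cannot be tested in bounded degree. For every $r \ge 4$, we show that each cusp $y^\alpha=z^\beta$ occurs in codimension one on such a toric degeneration. Both results follow from a criterion in terms of cycles for a new family of matching fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $\Gr(r,n)$ be the Grassmannian of $r$-dimensional subspaces of $K^n$. Its homogeneous coordinate ring $\Ac_{r,n}$ is generated by the maximal minors of an $r\times n$ matrix of variables. A generic weight on the variables selects one term of each minor, and this selection is called a \emph{coherent matching field} \cite{SZ}. If the minors form a SAGBI basis for the weight, then $\Gr(r,n)$ degenerates to the toric variety parametrized by the selected terms. In this case we call the matching field \emph{toric}. The diagonal terms give the Gelfand--Tsetlin degeneration \cite[Chapter 14]{MiS}. More generally, toric matching fields are a main source of prime cones in tropical Grassmannians (see \cite{FR, KM, MS}).

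The maximal minors are a Gr\"obner basis for every monomial order \cite{BZ, SZ}, but they are not always a SAGBI basis \cite{SS}. The basic problem is therefore to decide which matching fields are toric. This property is inherited by the restriction to a subset of the columns, so it is described by a list of minimal obstructions. Mohammadi and Shaw identified one with six columns, the hexagonal matching field.

\begin{Theorem}[{\cite{MS}}]\label{thm:MS}
A toric matching field has no hexagonal submatching field. Conversely, a non-hexagonal coherent $3\times n$ matching field is toric if its ideal is quadratically generated.
\end{Theorem}

Computations of Bruns and Conca \cite{BC} yield another minimal obstruction, of size $3\times 8$, and a toric $3\times 9$ matching field whose toric ring is not normal. Higashitani and Kowaki \cite{HK} found families with $r\ge 4$ for which the SAGBI property fails in degree two.

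On the positive side, toric matching fields are constructed in \cite{CHM, CM, CMZ, HK, HO, Ko, Ma, MS}. The results closest to ours concern the matching fields obtained by permuting the second row of a diagonal weight matrix.

\begin{Theorem}\label{thm:known}
{\rm (a) (Higashitani--Ohsugi \cite{HO})} A block diagonal matching field whose blocks, except the first and the last, have size at most two is toric, and its ideal has a quadratic Gr\"obner basis.

{\rm (b) (Clarke--Mohammadi--Zaffalon \cite{CMZ})} If the permutation of the second row avoids the patterns $4123$, $3124$, $1423$ and $1324$, then the matching field is toric.
\end{Theorem}

These results suggest that a finite list of patterns, or a computation in low degree, might settle the problem for each $r$. Our first main result shows that neither is possible. We write $A_\Lambda$ for the toric ring of a matching field $\Lambda$.

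\begin{Theorem}[See Theorem~\ref{thm:long}]\label{thm:main1}
Let $r\ge 6$ and $m\ge 1$, and put $n=3m+r+5$. There exists a coherent $r\times n$ matching field $\Lambda$ which is not toric, although
\begin{itemize}
\item every restriction of $\Lambda$ to fewer than $m$ columns is toric, and
\item $A_\Lambda$ and $\Ac_{r,n}$ have the same Hilbert function in all degrees less than $m/r$.
\end{itemize}
In particular, for each $r\ge 6$ there are infinitely many minimal non-toric coherent matching fields with $r$ rows.
\end{Theorem}

The second main result shows that the toric degenerations themselves can be very singular.

\begin{Theorem}[See Theorem~\ref{thm:cusp}]\label{thm:main2}
Let $r\ge 4$, let $\alpha,\beta\ge 2$ be coprime, and put $n=3(\alpha+\beta)+r$. There exists a toric $r\times n$ matching field $\Lambda$ such that an open subset of $\Proj A_\Lambda$ is isomorphic to the product of the plane curve $y^\alpha=z^\beta$ with a torus.
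\end{Theorem}

The polytopes of these matching fields are not mutation equivalent to the Gelfand--Tsetlin polytope (Remark~\ref{rem:mutation}), so the method of \cite{CHM, CMZ, Ko} does not produce them.

Both theorems come from the study of \emph{layered} matching fields. Here several disjoint pairs of adjacent rows are reordered, each by an arbitrary permutation of the columns. The permutations interact at certain columns, which we call pivots, and the obstructions are cycles of such interactions.

\begin{Theorem}[See Theorems~\ref{thm:acyclic} and \ref{thm:iff}]\label{thm:main3}
A layered matching field without cycles is toric, and its ideal is quadratically generated. For the subfamily of twisted diagonal matching fields, being toric, having a quadratically generated ideal, and having no cycle are equivalent.
\end{Theorem}

The matching fields in Theorem~\ref{thm:known} are layered and have no pivots at all, so Theorem~\ref{thm:main3} contains the statements that they are toric.

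In Section~\ref{sec:prep}, we define layered matching fields and their cycles. In Section~\ref{sec:flow}, we describe their quadratic relations by flows in a network. The two halves of Theorem~\ref{thm:main3} are proved in Sections~\ref{sec:quad} and \ref{sec:twist}. In Section~\ref{sec:app}, we deduce Theorems~\ref{thm:main1} and \ref{thm:main2}.

\section{Pl\"ucker algebra and layered matching fields}\label{sec:prep}

Let $\Ib_{r,n}$ be the set of $r$-subsets of $[n]=\{1,\dots,n\}$, and let $\xb=(x_{ij})$ be an $r\times n$ matrix of variables. We put $S=K[P_I : I\in\Ib_{r,n}]$ and $\Ac_{r,n}=K[\det(\xb_I): I\in \Ib_{r,n}]$, with all generators in degree one. The degree $d$ part of a graded algebra $A$ is denoted by $[A]_d$.

A \emph{matching field} is a map $\Lambda:\Ib_{r,n}\to\mathfrak{S}_r$. It defines a homomorphism
\[
\psi_\Lambda:S\to K[\xb],\qquad P_I\mapsto \sgn(\sigma)\,x_{\sigma(1)i_1}\cdots x_{\sigma(r)i_r},
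\]
where $I=\{i_1<\dots<i_r\}$ and $\sigma=\Lambda(I)$. Its kernel is the \emph{matching field ideal} $J_\Lambda$, and its image is $A_\Lambda$. The \emph{content} of a monomial $u\in S$ is the exponent matrix $h\in\ZZ^{r\times n}$ of $\psi_\Lambda(u)$.

For a weight matrix $M\in\RR^{r\times n}$, let $\ini_M(f)$ be the sum of the terms of $f$ of lowest weight. We say that $\Lambda$ is \emph{coherent} if $\psi_\Lambda(P_I)=\ini_M(\det(\xb_I))$ for some $M$ and all $I$. Then $A_\Lambda\subset\ini_M(\Ac_{r,n})$, and $\Lambda$ is \emph{toric} if equality holds. Taking initial forms preserves Hilbert functions. Hence $\Lambda$ is toric if and only if
\begin{equation}\label{eq:hilb}
\dim_K[A_\Lambda]_d=\dim_K[\Ac_{r,n}]_d\quad\text{for all }d.
\end{equation}
In particular, the choice of $M$ does not matter. By \cite[Theorem 11.4]{Stu}, being toric also means that $J_\Lambda$ is the initial ideal of the Pl\"ucker ideal for the weight induced by $M$. The diagonal matching field, given by $\Lambda(I)=\mathrm{id}$, is toric \cite[Chapter 14]{MiS}.

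\begin{Definition}[Layered matching fields]\label{def:layered}
Let $D\subset[r-1]$ contain no two consecutive integers. For each $a\in D$, let $\prec_a$ be a total order on $[n]$. The associated \emph{layered matching field} sends $I=\{i_1<\dots<i_r\}$ to
\[
\Lambda(I)=\prod_{a\in D,\ i_{a+1}\prec_a i_a}(a\ \ a+1).
\]
The pair of rows $\{a,a+1\}$ with $a\in D$ is called \emph{layer} $a$. A row in no layer is called \emph{single}.
\end{Definition}

Thus, of the two columns $i_a$ and $i_{a+1}$, the one which comes first in $\prec_a$ is assigned to row $a$. The symbols $<$, $\min$ and $\max$ always refer to the usual order. Put $[i,j]_a=x_{ai}x_{a+1,j}-x_{aj}x_{a+1,i}$ and
\[
Q_I=\prod_{a\in D}[i_a,i_{a+1}]_a\prod_{b\text{ single}}x_{bi_b},\qquad \Bc=K[Q_I:I\in\Ib_{r,n}].
\]
A weight matrix $N$ is \emph{adapted} if its row $a$ is strictly increasing along $\prec_a$ for each $a\in D$, and its other rows vanish. In this case $\ini_N(Q_I)=\psi_\Lambda(P_I)$.

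\begin{Lemma}\label{lem:B}
Every layered matching field $\Lambda$ is coherent, and $\Bc$ has the same Hilbert function as $\Ac_{r,n}$. Consequently, for any adapted $N$, the matching field $\Lambda$ is toric if and only if $A_\Lambda=\ini_N(\Bc)$.
\end{Lemma}

\begin{proof}
Number the layers and the single rows together from top to bottom, and let $\ell(b)$ be the number given to row $b$. Let $M_0$ have $(b,j)$-entry $-\ell(b)j$. By the rearrangement inequality, $\ini_{M_0}(\det(\xb_I))=Q_I$. Hence $M_0+\varepsilon N$ induces $\Lambda$ for small $\varepsilon>0$, and $\dim_K[\Bc]_d\le\dim_K[\Ac_{r,n}]_d$. For a suitable weight, the initial terms of the $Q_I$ are the diagonal terms. Thus \eqref{eq:hilb} for the diagonal matching field gives the opposite inequality.
\end{proof}

We call the half-integers $\frac32,\frac52,\dots,n-\frac12$ the \emph{gaps}. Each layer has its own copy of them.

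\begin{Definition}[Pivots, junctions and cycles]\label{def:cycle}
Let $a\in D$. For a column $c$ which is neither first nor last in $\prec_a$, put
\begin{align*}
\lambda(c)&=\max\bigl(\min\{j: j\prec_a c\},\ \min\{j:j\succ_a c\}\bigr),\\
\mu(c)&=\min\bigl(\max\{j: j\prec_a c\},\ \max\{j:j\succ_a c\}\bigr).
\end{align*}
We call $c$ a \emph{pivot} of layer $a$ if $\lambda(c)<c<\mu(c)$. Equivalently, there are both smaller and larger columns on each side of $c$ in $\prec_a$. The gaps of layer $a$ between $\lambda(c)$ and $c$ form the \emph{lower side} of the pivot, and those between $c$ and $\mu(c)$ form its \emph{upper side}. Pivots of different layers are regarded as distinct.

A \emph{junction} is a symbol $s_{b,j}$ with $b\in[r-1]\setminus D$ and $j\in[n]$. It \emph{touches} the gap $j-\frac12$ of layer $b-1$ and the gap $j+\frac12$ of layer $b+1$, whenever these layers exist.

A \emph{cycle} is a cyclic sequence $s_1,c_1,\dots,s_m,c_m$ of distinct junctions $s_i$ and distinct pivots $c_i$ such that $s_i$ and $s_{i+1}$ touch opposite sides of $c_i$ for all $i$. We call $\Lambda$ \emph{acyclic} if it has no cycle.
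\end{Definition}

A junction touches at most one gap of each layer, so a cycle has $m\ge2$. Explicitly, $s_{b,j}$ touches a side of a pivot $c$ under the following conditions:
\begin{equation}\label{eq:touch}
\begin{array}{c|c|c}
 & \text{lower side} & \text{upper side}\\ \hline
c\text{ in layer }b-1 & \lambda(c)<j\le c & c<j\le\mu(c)\\
c\text{ in layer }b+1 & \lambda(c)\le j< c & c\le j<\mu(c)
\end{array}
\end{equation}

\begin{Example}
The matching fields in Theorem~\ref{thm:known} are layered with $D=\{1\}$, where $i\prec_1 j$ if the second row of the weight matrix is larger at $i$ than at $j$. The pivots of a block diagonal matching field are the interior columns of the blocks other than the first and the last. For any permutation, a pivot together with three suitable columns forms one of the patterns $4123$, $3124$, $1423$, $1324$. Hence neither family in Theorem~\ref{thm:known} has pivots.
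\end{Example}

\begin{Remark}
Acyclicity is analogous to the condition on mixed matrices by which Fischer and Shapiro \cite{FS} decide when a lattice basis generates its lattice ideal. We will not use their theorem.
\end{Remark}

\section{Flows and quadratic relations}\label{sec:flow}

Fix a layered matching field $\Lambda$. Let $\Nc$ be the directed graph with the vertices $(b,j)$, where $b\in\{0,\dots,r\}\setminus D$ and $0\le j\le n$, and with the following edges:
\begin{itemize}
\item a \emph{skip edge} $s_{b,j}$ from $(b,j-1)$ to $(b,j)$, of content $0$;
\item for each single row $b$, an edge from $(b-1,j-1)$ to $(b,j)$, of content $\eb_{bj}$;
\item for $a\in D$ and $i\prec_a j$, an edge from $(a-1,\min(i,j)-1)$ to $(a+1,\max(i,j))$, of content $\eb_{ai}+\eb_{a+1,j}$.
\end{itemize}
Here the $\eb_{bj}$ are the matrix units. The last edge is called the \emph{arc} $\langle i,j\rangle$ of layer $a$, with \emph{start} $i$ and \emph{end} $j$. We identify the junctions with the skip edges having $0<b<r$. The skip edges with $b=0,r$ touch gaps by the same rule.

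The paths from $(0,0)$ to $(r,n)$ correspond bijectively to the sets $I\in\Ib_{r,n}$, and the content of $P_I$ is the sum of the contents along its path. A \emph{flow} is an integer-valued function $F$ on the edges, of any sign, which is conserved at all vertices except $(0,0)$ and $(r,n)$. A monomial of $S$ gives a nonnegative flow, the sum of its paths, and every nonnegative flow arises in this way.

The \emph{load} of $F$ at the gap $e$ of layer $a$ is
\[
f_a(e)=\sum_{i>e>j}F\langle i,j\rangle,
\]
where the sum is over arcs of layer $a$. We put $f_a=0$ for $a\notin D$.

Any values on the non-skip edges which have the same total in every layer and single row extend uniquely to a flow. Let $h$ be its content. The arcs of layer $a$ with $\max(i,j)<k$ carry $\sum_{l<k}h_{a+1,l}-f_a(k-\frac12)$ units, and those with $\min(i,j)\le k$ carry $\sum_{l\le k}h_{al}+f_a(k+\frac12)$ units. Hence conservation gives, for every junction,
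\begin{equation}\label{eq:skip}
F(s_{b,j})=\kappa_{b,j}(h)-f_{b-1}(j-\half)-f_{b+1}(j+\half),
\end{equation}
where
\[
\kappa_{b,j}(h)=\sum_{l<j}h_{bl}-\sum_{l\le j}h_{b+1,l}.
\]
If $h=0$, then \eqref{eq:skip} also holds for $b=0,r$, with $\kappa_{b,j}=0$.

Now let $h$ be the content of a monomial. A \emph{system} of content $h$ consists of a multiset of arcs in each layer $a$, whose starts and ends are counted by the rows $a$ and $a+1$ of $h$. Together with the single rows of $h$, it determines a flow, which is clearly nonnegative on the skip edges with $b=0,r$. Thus the system comes from a monomial if and only if
\begin{equation}\label{eq:adm}
f_{b-1}(j-\half)+f_{b+1}(j+\half)\le\kappa_{b,j}(h)\quad\text{for all junctions }s_{b,j}.
\end{equation}
Such a system is called \emph{admissible}. A \emph{swap} replaces two arcs $\langle i,j\rangle$, $\langle i',j'\rangle$ of a layer by $\langle i,j'\rangle$, $\langle i',j\rangle$, provided these are arcs. Two admissible systems are \emph{equivalent} if they are joined by swaps through admissible systems.

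If two paths have a common vertex, then we may exchange their parts after this vertex. We call this a \emph{tail exchange}. The next fact is standard.

\begin{Lemma}\label{lem:tail}
In a directed graph without directed cycles, any two decompositions of a nonnegative integer flow into paths from its sources to its sinks are joined by tail exchanges.
\end{Lemma}

\begin{proof}
Adding two vertices, we may assume that there is one source and one sink. Let $P$ be a path of the second decomposition. If a path of the first decomposition leaves $P$ for the first time at a vertex $v$, then another path of the first decomposition uses the edge of $P$ after $v$. A tail exchange at $v$ lengthens the common initial part. Eventually $P$ belongs to both decompositions. Remove it and use induction.
\end{proof}

\begin{Proposition}\label{prop:swap}
Let $\Lambda$ be a layered matching field.
\begin{itemize}
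\item[(a)] If any two admissible systems of the same content are equivalent, then $J_\Lambda$ is quadratically generated and $\Lambda$ is toric.
\item[(b)] If $J_\Lambda$ is quadratically generated, then $\Lambda$ is toric.
\end{itemize}
\end{Proposition}

\begin{proof}
Give $P_I$ the weight of $\psi_\Lambda(P_I)$ for an adapted matrix. Let $J'\subset J_\Lambda$ be generated by the quadratic binomials which are initial forms of relations among the $Q_I$. Then $\dim_K[S/J']_d\ge\dim_K[\Bc]_d$ for all $d$. By Lemma~\ref{lem:B}, the equality $J'=J_\Lambda$ therefore implies that $\Lambda$ is toric.

We claim that monomials with equivalent systems are congruent up to sign modulo $J'$. A tail exchange in $\Nc$ gives a relation $Q_IQ_J=Q_{I'}Q_{J'}$. By Lemma~\ref{lem:tail}, the claim holds for monomials with the same system.

Next, let two distinct admissible systems differ by a swap in layer $a$. The swap involves four distinct columns $i<j<k<l$, and at least one of the two systems pairs them as $\{ik,jl\}$ or $\{il,jk\}$. Take a monomial with this system, and let $I,J$ be its factors containing the two arcs. The two parts of $I,J$ before layer $a$ lie below $i$ and below $j$, and the two parts after layer $a$ lie above $k$ and above $l$. Hence these four parts complete each of the pairings $\{ij,kl\}$, $\{ik,jl\}$, $\{il,jk\}$ to two elements of $\Ib_{r,n}$. The identity
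\[
[i,j]_a[k,l]_a-[i,k]_a[j,l]_a+[i,l]_a[j,k]_a=0
\]
now gives a quadratic relation among the $Q$'s. In the two pairings related by the swap, the starts are the first two of the four columns in $\prec_a$. The third pairing has larger weight. Thus the initial form of the relation is a binomial which performs the swap. This proves the claim, and (a) follows.

For (b), it suffices to show that admissible systems with the same content of degree two are equivalent. In each layer there are at most two choices for the pair of arcs, and they differ by a swap. Up to a term determined by $h$, the number of arcs having their columns on opposite sides of $e$ equals $2f_a(e)$. These numbers agree for $\{ik,jl\}$ and $\{il,jk\}$, and they are nowhere larger for $\{ij,kl\}$. So one of the choices minimizes all loads of the layer at once. Passing to this choice, one layer at a time, preserves \eqref{eq:adm}.
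\end{proof}

\section{Quadratic generation for acyclic matching fields}\label{sec:quad}

This section proves the first half of Theorem~\ref{thm:main3}.

\begin{Theorem}\label{thm:acyclic}
Let $\Lambda$ be an acyclic layered matching field. Then $J_\Lambda$ is quadratically generated and $\Lambda$ is toric.
\end{Theorem}

We draw the arcs of each layer in a planar grid and move them across one square at a time. The description of planar flows by functions on the faces is classical; see, e.g., \cite{KNK}.

Fix the content $h$ of a monomial. For each $a\in D$, take a square grid with vertex set $[2n]\times[n]$, and call the second coordinate the \emph{height}. If $c$ is the $k$-th column in the order $\prec_a$, place a sink of strength $h_{a+1,c}$ at $(2k-1,c)$ and a source of strength $h_{ac}$ at $(2k,c)$. The squares between the vertical lines $2k-1$ and $2k$ form the \emph{strip} of $c$. The height of a square or of a vertical edge is the height of its midpoint, which is a gap.

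Orient the edges to the right and upward. A \emph{grid flow} $G$ is an integer-valued function on the edges of all these grids which has the given sources and sinks and is nonnegative on horizontal edges. Its \emph{load} at the gap $e$ of layer $a$ is the total downward flow
\begin{equation}\label{eq:gridload}
\sum_v\max(0,-G(v))=\half\sum_v|G(v)|-\half\sum_vG(v),
\end{equation}
where $v$ runs over the vertical edges of height $e$ in the grid of layer $a$. The last sum depends only on $h$. We call $G$ \emph{admissible} if its loads satisfy \eqref{eq:adm}.

After reversing the edges on which $G$ is negative, the grids have no directed cycles. So $G$ decomposes into paths from sources to sinks. A path from the source of $i$ to the sink of $j$ has $i\prec_aj$. Thus a decomposition gives a system, and the loads of this system are at most those of $G$. A tail exchange changes the system by at most one swap. By Lemma~\ref{lem:tail}, an admissible grid flow determines an equivalence class of admissible systems.

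Let $\partial z$ be the counterclockwise boundary of a square $z$. It equals $1$ on the bottom and right edges of $z$, and $-1$ on the top and left edges.

\begin{Lemma}\label{lem:square}
If $G$ and $G\pm\partial z$ are admissible grid flows, then they determine the same class.
\end{Lemma}

\begin{proof}
Decompose $G$ into paths. One of them uses the horizontal edge of $z$ on which the flow decreases. Reroute it along the other three edges of $z$. We obtain a family of walks with the same system and with net flow $G\pm\partial z$. It has one more downward step, at the height of $z$.

If no edge is used in both directions, then this family decomposes $G\pm\partial z$. Otherwise such an edge is a vertical edge of $z$. We can delete two opposite steps along it, after one tail exchange if they belong to different walks. The new family has, at each height, no more downward steps than the decomposition of $G$. So its system is admissible, and it differs from the previous one by at most one swap. Doing the same for the other vertical edge if necessary, we reach a decomposition of $G\pm\partial z$.
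\end{proof}

For grid flows $G$ and $G'$, we can write uniquely $G'-G=\sum_z\delta(z)\,\partial z$ with $\delta(z)\in\ZZ$. Put $\delta=0$ outside the grids. Then
\begin{equation}\label{eq:delta}
G'-G=\begin{cases}
\delta(\text{above})-\delta(\text{below})&\text{on a horizontal edge},\\
\delta(\text{left})-\delta(\text{right})&\text{on a vertical edge}.
\end{cases}
\end{equation}

\begin{Lemma}\label{lem:support}
Any two admissible systems of content $h$ come from admissible grid flows $G$ and $G'$ with the following property:
\begin{itemize}
\item[$(*)$] if a square $z$ of height $e$ in the strip of $c$ has $\delta(z)\ne0$, then $c$ is neither first nor last in its order, and $\lambda(c)<e<\mu(c)$.
\end{itemize}
\end{Lemma}

\begin{proof}
An arc $\langle i,j\rangle$ has to cross the strips of the columns $c$ with $i\prec_ac\prec_aj$. Let it cross the strip of $c$ at the height $\max(\min(i,j),\lambda(c))$. If $i<j$, then this height equals $\max(i,\min\{k:k\succ_ac\})$, which lies in $[i,j]$ and weakly increases along $\prec_a$. If $i>j$, then it equals $\max(j,\min\{k:k\prec_ac\})$, which lies in $[j,i]$ and weakly decreases. Hence the arc can be drawn as a monotone path with these crossings. The sum of these paths is a grid flow with the same loads as the system.

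Since $\min(i,j)\le\mu(c)$, all crossings of the strip of $c$ have heights between $\lambda(c)$ and $\max(\lambda(c),\mu(c))$. Their total number depends only on $h$, and it is zero for the first and the last column. By \eqref{eq:delta}, $\delta(z)$ is the difference between the numbers of crossings below $z$ for the two systems. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
By Proposition~\ref{prop:swap} and Lemma~\ref{lem:support}, it suffices to show that admissible grid flows $G,G'$ satisfying $(*)$ determine the same class. We use induction on $\sum_z|\delta(z)|$. Let $\delta\ne0$. If $G+\sgn(\delta(z))\,\partial z$ is an admissible grid flow for some $z$ with $\delta(z)\neq 0$, then we replace $G$ by it. This preserves $(*)$, and we are done by Lemma~\ref{lem:square}. Suppose that there is no such $z$. We will find a cycle.

Call a junction \emph{blocking} if $G$ satisfies its inequality \eqref{eq:adm} with equality, and it touches the height of some square with $\delta\ne0$ in the corresponding layer. Call a vertical edge $v$ \emph{receding} if $G(v)(G'(v)-G(v))<0$.

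\medskip
\noindent{\bf Step 1}: There is a blocking junction.

Let $\delta(z)>0$. If $G$ vanishes on the top edge of $z$, then \eqref{eq:delta} shows that there is a square above $z$ and that $\delta$ is positive on it. Moving upward from $z$, we thus reach a first square $z'$ whose top edge has positive flow, and $\delta>0$ on all squares from $z$ to $z'$.

Now $G+\partial z'$ is a grid flow, so it is not admissible. Its loads differ from those of $G$ only at the height $e'$ of $z'$, and by at most one. Therefore a blocking junction touches $e'$. Since the load does increase, we also have
\begin{equation}\label{eq:sides}
G\le0\text{ on the left edge of }z',\qquad G\ge0\text{ on the right edge of }z'.
\end{equation}
If $\delta(z)<0$, then the same argument applies with the grid turned upside down.

\medskip
\noindent{\bf Step 2}: Every blocking junction touches the height of a receding edge.

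If $v$ is not receding, then $|G'(v)|=|G(v)|+|G'(v)-G(v)|$. Suppose that this holds for all vertical edges at the one or two gaps touched by the junction. At one of these gaps $\delta$ is not identically zero, so $G'\ne G$ on some of these edges. By \eqref{eq:gridload}, the left-hand side of \eqref{eq:adm} is then larger for $G'$ than for $G$. This contradicts the admissibility of $G'$.

\medskip
\noindent{\bf Step 3}: Let $v$ be a receding edge of height $e$. Then there are a pivot $c$ and a gap $e'$ in the layer of $v$ such that a blocking junction touches $e'$ and one of the following holds:
\begin{itemize}
\item[$(+)$] $e$ is on the lower side of $c$, $e'$ is on its upper side, and $\delta>0$ on the strip of $c$ from height $e$ to height $e'$;
\item[$(-)$] $e$ is on the upper side of $c$, $e'$ is on its lower side, and $\delta<0$ on the strip of $c$ from height $e'$ to height $e$.
\end{itemize}

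By \eqref{eq:delta}, if $G(v)>0$, then $\delta>0$ to the right of $v$ or $\delta<0$ to the left of $v$. If $G(v)<0$, then $\delta>0$ to the left of $v$ or $\delta<0$ to the right of $v$.

Suppose that $G(v)>0$ and $\delta(z)>0$ for the square $z$ to the right of $v$. Take $z'$ and $e'$ as in Step 1. By \eqref{eq:sides}, $e'>e$. Consider the vertices on the vertical line of $v$ with heights between $e$ and $e'$. Positive flow enters this set through $v$. No flow leaves it at the top, by \eqref{eq:sides}, or to the right, by the choice of $z'$. Hence the set contains the sink of a column $c$. Thus $e<c<e'$, and the squares from $z$ to $z'$ belong to the strip of $c$. By $(*)$, we have $\lambda(c)<e<c<e'<\mu(c)$, which gives $(+)$.

Suppose that $G(v)<0$ and $\delta(z)>0$ for the square $z$ to the left of $v$. Then positive flow leaves the analogous set through $v$, and none enters it from the top or from the left. So the set contains the source of a column $c$, and $(+)$ follows in the same way. Turning the grid upside down, the remaining two cases give $(-)$.

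\medskip
\noindent{\bf Step 4}: There is a cycle.

Steps 1--3 give an infinite sequence $s_1,c_1,s_2,c_2,\dots$ of blocking junctions and pivots such that $s_i$ and $s_{i+1}$ touch opposite sides of $c_i$. The sign of $\delta$ at height $c_i-\frac12$ in the strip of $c_i$ determines which side is touched by $s_i$. Hence each pivot is always entered on one and the same side and left on the other. A shortest segment between two equal terms of the sequence is therefore a cycle, a contradiction.
\end{proof}

\section{Twisted diagonal matching fields}\label{sec:twist}

We now introduce a subfamily in which every cycle is an obstruction.

\begin{Definition}[Twisted diagonal matching fields]\label{def:twist}
For each $a\in D$, choose a sequence of pairwise disjoint triples $T_k=(p_k,c_k,q_k)$ of columns such that
\[
a<p_k<c_k<q_k\le n-r+a,\qquad c_k<p_{k+1},\qquad q_k<c_{k+1},\qquad q_k\le p_{k+1}+1.
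\]
Let $\prec_a$ be obtained from the usual order by moving each $q_k$ to just before $c_k$ and each $p_k$ to just after $c_k$. The resulting layered matching field is called \emph{twisted diagonal}.
\end{Definition}

In $\prec_a$, a column $j$ is preceded by a larger column exactly when $j=p_k$ or $c_k\le j<q_k$ for some $k$. It is followed by a smaller column exactly when $j=q_k$ or $p_k<j\le c_k$ for some $k$. By the inequalities above, both happen only for the columns $c_k$. Hence the pivots are the $c_k$, with $\lambda(c_k)=p_k$ and $\mu(c_k)=q_k$. We identify each pivot with its triple.

\begin{Theorem}\label{thm:iff}
For a twisted diagonal matching field $\Lambda$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda$ is toric;
\item[(ii)] $J_\Lambda$ is quadratically generated;
\item[(iii)] $\Lambda$ is acyclic.
\end{itemize}
\end{Theorem}

For the proof, we construct linear functions which are nonnegative on the contents of all monomials. A \emph{weighting} $\omega$ assigns a nonnegative integer to each junction and each triple, subject to the following condition: if $\omega(T)>0$, then for each side of $T$, the junctions touching that side have total weight $\omega(T)$. Let $\omega_a(e)$ be the total weight of the junctions touching the gap $e$ of layer $a$.

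A triple $T$ of layer $a$ is an interval of $\prec_a$. For an arc $\langle i,j\rangle$ of this layer, put
\[
\chi_T\langle i,j\rangle=\begin{cases}
1&\text{if }i\prec_aT\prec_aj,\\
-1&\text{if }i,j\in T,\\
0&\text{otherwise}.
\end{cases}
\]
We define the \emph{cost} of this arc to be
\[
\sum_{i>e>j}\omega_a(e)+\sum_{T}\omega(T)\,\chi_T\langle i,j\rangle .
\]
The cost of a junction is its weight, and all other edges of $\Nc$ have cost zero. If $T=(p,c,q)$ has $\omega(T)>0$, then the arcs $\langle q,c\rangle$, $\langle c,p\rangle$ and $\langle q,p\rangle$ have costs $0$, $0$ and $\omega(T)$. For all other arcs, no summand is negative. Hence
\begin{equation}\label{eq:cost}
\text{the cost of every edge is a sum of values of }\omega.
\end{equation}

Observe that $\chi_T\langle i,j\rangle$ is the indicator of $i\prec_aT$ minus the indicator of ``$j\prec_aT$ or $j\in T$''. Together with \eqref{eq:skip}, this shows that the total cost of a flow depends only on its content $h$, and equals
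\begin{equation}\label{eq:Phi}
\Phi(h)=\sum_{b,j}\omega(s_{b,j})\,\kappa_{b,j}(h)+\sum_{a,T}\omega(T)\Bigl(\sum_{i\prec_aT}h_{ai}-\sum_{j\prec_aT\text{ or }j\in T}h_{a+1,j}\Bigr).
\end{equation}
By \eqref{eq:cost}, $\Phi$ is nonnegative on the content of every monomial.

A vertex or an edge of $\Nc$ is \emph{live} if it lies on a path from $(0,0)$ to $(r,n)$. The vertex $(b,j)$ is live if and only if $b\le j\le n-r+b$. The live arcs of layer $a$ are those with both columns in $W_a=\{a,\dots,n-r+a+1\}$. A skip edge which touches a side of a triple is live. A live edge of cost zero is called \emph{free}.

We call the columns of $W_a$ other than the $p_k$ and $q_k$ the \emph{anchors}. Both ends of $W_a$ are anchors. For $T=(p,c,q)$, let $T^-$ be the largest anchor less than $p$, and let $T^+$ be the smallest anchor greater than $q$.

\begin{Lemma}\label{lem:free}
Let $\omega$ be a weighting.
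\begin{itemize}
\item[(a)] The arcs between consecutive anchors are free. So are $\langle T^-,j\rangle$ and $\langle j,T^+\rangle$ for every triple $T$ and every $j\in T$.
\item[(b)] Every live edge lies on a path from $(0,0)$ to $(r,n)$ whose other edges are free. Hence a flow supported on free edges is a difference of two nonnegative flows supported on free edges.
\item[(c)] Let $T=(p,c,q)$ have $\omega(T)>0$. Then
\[
\langle T^-,p\rangle+\langle q,c\rangle+\langle c,T^+\rangle-\langle T^-,c\rangle-\langle c,p\rangle-\langle q,T^+\rangle
\]
is a combination of free arcs, and it extends to a flow $\gamma_T$ of content zero. On a skip edge, $\gamma_T$ equals $1$ if the edge touches the lower side of $T$, equals $-1$ if it touches the upper side, and vanishes otherwise.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) For each of these arcs the start is smaller than the end. Moreover, no triple lies between them in $\prec_a$, because the $c_k$ are anchors with $c_{k-1}<p_k$ and $q_k<c_{k+1}$. So both sums in the cost vanish.

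(b) By (a), each column of $W_a$ except the largest is joined by a free arc to a larger column, and each column except the smallest is joined by a free arc to a smaller one. The edges of single rows and the skip edges with $b=0,r$ have cost zero. Thus every live vertex is joined to $(r,n)$, and is reached from $(0,0)$, by free edges. For the second assertion, add to the flow a large multiple of the sum of all paths consisting of free edges.

(c) The combination has content zero. Its load is $1$ on the upper side of $T$, is $-1$ on the lower side, and is zero elsewhere. Now apply \eqref{eq:skip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
We have (iii) $\Rightarrow$ (ii) by Theorem~\ref{thm:acyclic} and (ii) $\Rightarrow$ (i) by Proposition~\ref{prop:swap}. Suppose that $\Lambda$ has a cycle, and let $s_1,T_1,\dots,s_m,T_m$ be a shortest one. We show that $\Lambda$ is not toric.

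If some $s_j$ with $j\ne i,i+1$ touched a side of $T_i$, then this side would be opposite to that of $s_i$ or to that of $s_{i+1}$, and we would get a shorter cycle. Hence we obtain a weighting by putting $\omega=1$ on the members of the cycle and $\omega=0$ elsewhere.

Choose signs so that $\pm\gamma_{T_i}$ equals $1$ on $s_i$ and $-1$ on $s_{i+1}$, and let $\gamma$ be the sum of these $m$ flows. It has content zero and vanishes on $s_1,\dots,s_m$, so it is supported on free edges. By Lemma~\ref{lem:free}, $\gamma=F-F'$ for the flows $F,F'$ of two monomials with the same content $h$, where $\Phi(h)=0$. Up to sign, the corresponding products of the $Q_I$ are
\[
g=\xb^h\prod_{a,\,\langle i,j\rangle}(1-t_{aij})^{F\langle i,j\rangle}
\quad\text{and}\quad
g'=\xb^h\prod_{a,\,\langle i,j\rangle}(1-t_{aij})^{F'\langle i,j\rangle},
\]
where $t_{aij}=x_{aj}x_{a+1,i}/(x_{ai}x_{a+1,j})$.

Let $T_1=(p,c,q)$ belong to layer $a$. The column $c$ immediately follows $q$ in $\prec_a$. Choose an adapted matrix $N$ whose entries increase by $1$ from $q$ to $c$ in row $a$, and by $2$ at every other step of every order. Then $t=t_{aqc}$ has weight $1$, and all the other $t$'s have weight at least $2$. Since $\gamma\langle q,c\rangle=\pm1$, we obtain
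\[
\ini_N(g-g')=\pm\,\xb^h\,t .
\]

The exponent of $t$ is $\tau=\eb_{ac}-\eb_{aq}+\eb_{a+1,q}-\eb_{a+1,c}$. As $c$ and $q$ lie in the same triple, the second sum in \eqref{eq:Phi} vanishes at $\tau$. Moreover, $\kappa_{b,j}(\tau)=-1$ if $s_{b,j}$ touches the upper side of $T_1$, and $\kappa_{b,j}(\tau)=0$ otherwise. Hence $\Phi(h+\tau)=-1$. Thus $\xb^ht$ belongs to $\ini_N(\Bc)$ but not to $A_\Lambda$, and $\Lambda$ is not toric by Lemma~\ref{lem:B}.
\end{proof}

\begin{Example}
Let $r=4$, $n=8$ and $D=\{1,3\}$, with the triple $(3,4,5)$ in layer $1$ and the triple $(4,5,6)$ in layer $3$. The junction $s_{2,4}$ touches both lower sides and $s_{2,5}$ touches both upper sides, so there is a cycle. The flow $\gamma$ corresponds to the two monomials
\[
\begin{bmatrix}1\\2\\3\\5\end{bmatrix}
\begin{bmatrix}2\\3\\5\\4\end{bmatrix}
\begin{bmatrix}5\\4\\6\\7\end{bmatrix}
\begin{bmatrix}4\\6\\7\\8\end{bmatrix}
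\quad\text{and}\quad
\begin{bmatrix}1\\2\\3\\4\end{bmatrix}
\begin{bmatrix}2\\4\\6\\5\end{bmatrix}
\begin{bmatrix}4\\3\\5\\7\end{bmatrix}
\begin{bmatrix}5\\6\\7\\8\end{bmatrix},
\]
where each $P_I$ is written as the list of the columns assigned to rows $1,\dots,4$. The missing initial monomial is obtained by exchanging the $5$ in the first row with the $4$ in the second row.
\end{Example}

\section{Minimal obstructions and singularities of toric degenerations}\label{sec:app}

We first construct matching fields all of whose cycles are long. The following theorem implies Theorem~\ref{thm:main1}.

\begin{Theorem}\label{thm:long}
Let $r\ge6$, $m\ge1$ and $n=3m+r+5$. Let $\Lambda$ be the twisted diagonal matching field with $D=\{1,3,5\}$ and the triples
\[
\begin{array}{ll}
\text{layer }1: & L=(3,\,5,\,3m+6),\\
\text{layer }3: & E=(4,\,5,\,6),\quad E'=(3m+5,\,3m+6,\,3m+7),\\
\text{layer }5: & T_k=(3k+3,\,3k+5,\,3k+7)\quad\text{for }1\le k\le m.
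\end{array}
\]
Then the following hold.
\begin{itemize}
\item[(a)] $\Lambda$ is coherent and not toric.
\item[(b)] Every restriction of $\Lambda$ to fewer than $m$ columns is toric.
\item[(c)] $\dim_K[A_\Lambda]_d=\dim_K[\Ac_{r,n}]_d$ for all $d<m/r$.
\end{itemize}
\end{Theorem}

\begin{proof}
The conditions of Definition~\ref{def:twist} are satisfied. Table~\ref{tab:long}, read off from \eqref{eq:touch}, lists the junctions touching each triple. The junctions $s_{6,j}$ exist only if $r>6$.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
 & lower side & upper side\\ \hline
$L$ & $s_{2,4},\ s_{2,5}$ & $s_{2,6},\dots,s_{2,3m+6}$\\ \hline
$E$ & $s_{2,4},\ s_{4,5}$ & $s_{2,5},\ s_{4,6}$\\ \hline
$E'$ & $s_{2,3m+5},\ s_{4,3m+6}$ & $s_{2,3m+6},\ s_{4,3m+7}$\\ \hline
$T_k$ & $s_{4,3k+3},\ s_{4,3k+4},$ & $s_{4,3k+5},\ s_{4,3k+6},$\\
 & $s_{6,3k+4},\ s_{6,3k+5}$ & $s_{6,3k+6},\ s_{6,3k+7}$\\ \hline
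\end{tabular}
\medskip
\caption{The junctions touching the triples}\label{tab:long}
\end{table}

(a) The sequence
\[
s_{2,4},\ E,\ s_{4,6},\ T_1,\ s_{4,9},\ T_2,\ \dots,\ T_m,\ s_{4,3m+6},\ E',\ s_{2,3m+6},\ L
\]
is a cycle. Apply Lemma~\ref{lem:B} and Theorem~\ref{thm:iff}.

(b) Two triples are touched by a common junction only if they are neighbors in the cyclic order $E,T_1,\dots,T_m,E',L$. For any two neighbors, the common junctions all touch the same side of at least one of them. So there is no cycle with two pivots, and every cycle contains all $m+3$ pivots.

The restriction of $\Lambda$ to $J\subset[n]$ is the layered matching field on $J$ given by the restricted orders. Deleting columns can only increase $\lambda(c)$ and decrease $\mu(c)$. By \eqref{eq:touch}, a cycle of the restriction is therefore a cycle of $\Lambda$ whose pivots lie in $J$. If $|J|<m$, then $J$ misses the pivot $3k+5$ of some $T_k$. Hence the restriction is acyclic, and it is toric by Theorem~\ref{thm:acyclic}.

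(c) Both algebras are $\ZZ^n$-graded by the columns, and in each multidegree the dimension of $A_\Lambda$ is at most that of $\Ac_{r,n}$. For a toric matching field, equality thus holds in every multidegree. A multidegree occurring in degree $d$ is supported on a set $J$ of at most $rd<m$ columns. In this multidegree, the two algebras agree with those of the restriction to $J$. So (c) follows from (b).
\end{proof}

A minimal non-toric restriction of this $\Lambda$ has at least $m$ columns. Since $m$ is arbitrary, there are infinitely many minimal obstructions with $r$ rows.

Next, we use an acyclic arrangement of triples to prove Theorem~\ref{thm:main2}.

\begin{Theorem}\label{thm:cusp}
Let $r\ge4$, let $\alpha,\beta\ge2$ be coprime, and put $n=3(\alpha+\beta)+r$. Let $\Lambda$ be the twisted diagonal matching field with $D=\{1,3\}$ and the triples
\[
\begin{array}{ll}
\text{layer }1: & L=(3,\ 3\alpha+2,\ 3(\alpha+\beta)+1),\\
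\text{layer }3: & T_k=(3k+1,\,3k+3,\,3k+5)\quad\text{for }1\le k<\alpha+\beta,\ k\ne\alpha.
\end{array}
\]
Then $\Lambda$ is toric and $J_\Lambda$ is quadratically generated. Moreover, $\Proj A_\Lambda$ has an affine open subset with coordinate ring
\[
K[y,z]/(y^\alpha-z^\beta)\otimes_K K[\ZZ^{r(n-r)-1}].
\]
\end{Theorem}

\begin{proof}
By \eqref{eq:touch}, a junction touches two triples of layer $3$ only if it touches the upper side of some $T_k$ and the lower side of $T_{k+1}$. A junction touching both $T_k$ and $L$ touches the lower side of $L$ if $k<\alpha$, and the upper side if $k>\alpha$. A cycle through $L$ would have to pass from $k<\alpha$ to $k>\alpha$ within layer $3$, which is impossible as there is no $T_\alpha$. In a cycle avoiding $L$, the triple $T_k$ with the least $k$ would have no neighbor on its lower side. Hence $\Lambda$ is acyclic, and Theorem~\ref{thm:acyclic} gives the first assertion.

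Put $s_k=s_{2,3k+1}$ for $1\le k\le\alpha+\beta$. Among these junctions, $s_k$ alone touches the lower side of $T_k$, and $s_{k+1}$ alone touches its upper side. The first $\alpha$ of them touch the lower side of $L$, and the other $\beta$ touch its upper side. Thus we get a weighting by putting
\[
\omega(L)=\alpha\beta,\qquad
\omega(s_k)=\omega(T_k)=\begin{cases}\beta&\text{if }k\le\alpha,\\ \alpha&\text{if }k>\alpha,\end{cases}
\]
for all existing $s_k$ and $T_k$, and $\omega=0$ on the other junctions. Let $H$ be the monoid of contents of monomials, and let $H_0=\{h\in H:\Phi(h)=0\}$. By \eqref{eq:cost} and Lemma~\ref{lem:free}(b), $\Phi(H)$ is the numerical semigroup $\Sigma$ generated by $\alpha$ and $\beta$. We claim that
\begin{equation}\label{eq:kernel}
\{h\in\ZZ H:\Phi(h)=0\}=\ZZ H_0 .
\end{equation}

For a layer $a$, consider the bipartite graph whose vertices are the starts and the ends of the live arcs, and whose edges are the free arcs. We first check that it is connected. Let $i<j<k$ be consecutive anchors. If $j$ is not a pivot, then $\langle i,k\rangle$ is free and joins the edges $\langle i,j\rangle$ and $\langle j,k\rangle$. If $j$ is the pivot of $T=(p,j,q)$, then these two edges are joined by the free arcs $\langle q,j\rangle$, $\langle q,T^+\rangle$ and $\langle j,T^+\rangle$. The vertices which are not anchors are attached by Lemma~\ref{lem:free}(a).

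Now let $h\in\ZZ H$ have $\Phi(h)=0$, and let $F$ be a flow of content $h$ supported on live edges. By connectedness, every live arc has the same content as an integer combination of free arcs of its layer. The difference extends to a flow of content zero. Its loads vanish outside the sides of the triples, so it is supported on live edges. Subtracting such flows, we may assume that $F$ is supported on the free edges and $s_1,\dots,s_{\alpha+\beta}$. Subtracting multiples of the flows $\gamma_{T_k}$, we may further assume that $F(s_k)=0$ for $1<k<\alpha+\beta$. Then
\[
\beta F(s_1)+\alpha F(s_{\alpha+\beta})=\Phi(h)=0,
\]
so $(F(s_1),F(s_{\alpha+\beta}))$ is an integer multiple of $(\alpha,-\beta)$. The same reduction applied to $\gamma_L$ gives exactly $(\alpha,-\beta)$. Hence we may assume that $F$ is supported on free edges, and \eqref{eq:kernel} follows from Lemma~\ref{lem:free}(b).

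Invert in $A_\Lambda$ the product of the generators whose contents lie in $H_0$. By \eqref{eq:kernel}, we obtain the algebra of the monoid
\[
H+\ZZ H_0=\{h\in\ZZ H:\Phi(h)\in\Sigma\}.
\]
Since $\Lambda$ is toric, the degree zero part of $\ZZ H$ has rank $r(n-r)$. Since $H_0$ contains an element of degree one, $\Phi$ maps this part onto $\ZZ$. Therefore the degree zero part of $H+\ZZ H_0$ is isomorphic to $\Sigma\times\ZZ^{r(n-r)-1}$. Finally, $K[\Sigma]\cong K[y,z]/(y^\alpha-z^\beta)$.
\end{proof}

\begin{Remark}\label{rem:mutation}
The \emph{matching field polytope} is the convex hull of the contents of the $P_I$. In Theorem~\ref{thm:cusp} the monoid $H$ is not normal. So, for some $d$, the $d$-th dilate of this polytope has more than $\dim_K[\Ac_{r,n}]_d$ lattice points. The $d$-th dilate of the Gelfand--Tsetlin polytope has exactly this many. The combinatorial mutations of \cite{CHM} are piecewise linear bijections of the lattice which commute with dilations, so they preserve these numbers. Hence the two polytopes are not mutation equivalent.
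\end{Remark}

The long cycles in Theorem~\ref{thm:long} use three layers, and hence six rows. The remaining values of $r$ are left open.

\begin{Question}
For $r=3,4,5$, are there only finitely many minimal non-toric coherent matching fields with $r$ rows?
\end{Question}

\begin{thebibliography}{99}

\bibitem{BZ} D. Bernstein and A. Zelevinsky, Combinatorics of maximal minors, \emph{J. Algebraic Combin.} \textbf{2} (1993), 111--121.

\bibitem{BC} W. Bruns and A. Conca, Sagbi combinatorics of maximal minors and a Sagbi algorithm, arXiv:2302.14345.

\bibitem{CHM} O. Clarke, A. Higashitani and F. Mohammadi, Combinatorial mutations and block diagonal polytopes, arXiv:2010.04079.

\bibitem{CM} O. Clarke and F. Mohammadi, Toric degenerations of Grassmannians and Schubert varieties from matching field tableaux, \emph{J. Algebra} \textbf{559} (2020), 646--678.

\bibitem{CMZ} O. Clarke, F. Mohammadi and F. Zaffalon, Toric degenerations of partial flag varieties and combinatorial mutations of matching field polytopes, \emph{J. Algebra} \textbf{638} (2024), 90--128.

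\bibitem{FR} A. Fink and F. Rinc\'on, Stiefel tropical linear spaces, \emph{J. Combin. Theory Ser. A} \textbf{135} (2015), 291--331.

\bibitem{FS} K. G. Fischer and J. Shapiro, Mixed matrices and binomial ideals, \emph{J. Pure Appl. Algebra} \textbf{113} (1996), 39--54.

\bibitem{HK} A. Higashitani and N. Kowaki, New kinds of block diagonal matching fields and toric degenerations of Grassmannians, arXiv:2505.00388.

\bibitem{HO} A. Higashitani and H. Ohsugi, Quadratic Gr\"obner bases of block diagonal matching field ideals and toric degenerations of Grassmannians, \emph{J. Pure Appl. Algebra} \textbf{226} (2022), 106821.

\bibitem{KM} K. Kaveh and C. Manon, Khovanskii bases, higher rank valuations, and tropical geometry, \emph{SIAM J. Appl. Algebra Geom.} \textbf{3} (2019), 292--336.

\bibitem{KNK} S. Khuller, J. Naor and P. Klein, The lattice structure of flow in planar graphs, \emph{SIAM J. Discrete Math.} \textbf{6} (1993), 477--490.

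\bibitem{Ko} N. Kowaki, Tropical hyperplane arrangements and combinatorial mutations of the matching field polytopes of Grassmannians, arXiv:2405.15215.

\bibitem{Ma} I. Makhlin, Chain-order polytopes: toric degenerations, Young tableaux and monomial bases, arXiv:2211.03499.

\bibitem{MiS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Grad. Texts in Math. 227, Springer, 2005.

\bibitem{MS} F. Mohammadi and K. Shaw, Toric degenerations of Grassmannians from matching fields, \emph{Algebr. Comb.} \textbf{2} (2019), 1109--1124.

\bibitem{SS} D. Speyer and B. Sturmfels, The tropical Grassmannian, \emph{Adv. Geom.} \textbf{4} (2004), 389--411.

\bibitem{Stu} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

\bibitem{SZ} B. Sturmfels and A. Zelevinsky, Maximal minors and their leading terms, \emph{Adv. Math.} \textbf{98} (1993), 65--112.

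\end{thebibliography}

\end{document}
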